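\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ar}{\mathsf{A}}

\begin{document}

\title{Canonical Feynman integrals are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown attached a finite `canonical' integral to a graph with masses and momenta, by integrating an invariant form over a simplex of Hermitian matrices. He asked if general Feynman integrals can be described in such terms. We prove that every Pauli--Villars regularised Feynman integral in two or four dimensions, for any graph, masses, momenta and numerator, is an explicit finite linear combination of Taylor coefficients of canonical integrals. For the primitive canonical form of highest degree we also give momentum and position space formulae, and show that the associated graph cocycle is exact.
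\end{abstract}

\maketitle

\section{Introduction}

A one-loop Feynman integral with $n$ propagators in $n$ dimensions is, up to an algebraic factor, the volume of a hyperbolic simplex \cite{DD,S1}. It is an old problem to find a comparable description at higher loop order; see the discussions in \cite{BGMV,DKLNP}. In \cite{B1,B2}, Brown introduced a class of integrals in which hyperbolic space is replaced by a cone of positive definite matrices, and the volume form by a form representing a Borel class. These canonical integrals are always finite, and satisfy relations coming from Stokes' formula. They are Feynman integrals with very particular numerators, and Brown asks in \cite[\S1.1]{B2} whether a geometric interpretation of this kind exists for general Feynman integrals with kinematics. We show that it does, provided that the canonical integrals may be differentiated and the Feynman integrals are regularised.

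We first fix the class of Feynman integrals. Let $G$ be a connected graph with $h$ loops, in Euclidean spacetime of dimension $d=2$ or $d=4$. An edge $e$ carries a momentum $k_e\in\R^d$, which is the sum of a routing $\mu_e$ of the external momenta and a linear combination of the loop momenta $\ell\in\R^{dh}$. Consider
\begin{equation}\label{Fdef}
F_G(\mu)=\int_{\R^{dh}}\prod_{e}g_e(k_e)\,\dd\ell\ .
\end{equation}
We say that $g_e$ is a \emph{regularised propagator} if it is a finite sum of functions
\begin{equation}\label{reg}
R(k)\,\rho(|k|^2)\ ,\qquad \rho(u)=O(u^{-2d-\deg R})\quad\hbox{as }u\to\infty\ ,
\end{equation}
where $R$ is a polynomial and $\rho$ is a rational function whose poles $-m_i^2$ are real and negative. An integral from any massive theory, with any numerator, becomes a finite sum of such integrals once enough Pauli--Villars factors $(M_i^2-m^2)/(|k|^2+M_i^2)$ are inserted in each propagator.

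\subsection{Statement of results}
Identify $\R^d$ with $K=\C$ or with the quaternions $K=\HH$, and put $N=dh$. A graph with masses $m_e$ and routing $\mu_e$ has a generalised Laplacian $\widetilde\Lambda_G$, which is a Hermitian matrix of size $h+1$ over $K$, linear in the Schwinger parameters $\alpha_e$. If $G$ has $N+2$ edges, its canonical integral is
\begin{equation}\label{Idef}
I_G(\mu,m)=\int_{\sigma_G}\tr\Big(\big(\widetilde\Lambda_G^{-1}\dd\widetilde\Lambda_G\big)^{N+1}\Big)\ ,
\end{equation}
where $\sigma_G$ is the projective simplex $\alpha_e>0$. The integrand is the primitive canonical form of the second kind of highest degree. It is the only canonical form which we shall need.

\begin{thm}\label{thm:main}
Let $G$ be any connected graph and let the $g_e$ be regularised propagators. There are finitely many graphs $\Gamma$, and differential operators $\PP_\Gamma$ with constant coefficients in the momenta and non-zero squared masses of $\Gamma$, such that
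\begin{equation}\label{main}
F_G(\mu)=\sum_\Gamma\ \big(\PP_\Gamma I_\Gamma\big)(\mu_\Gamma,m_\Gamma)\qquad\hbox{for all }\mu\ .
\end{equation}
Each entry of $\mu_\Gamma$ is $0$ or one of the $\mu_e$. Each entry of $m_\Gamma$ is $0$, $1$, or one of the masses which occur in the $g_e$. At this point $I_\Gamma$ is real analytic in all the variables on which $\PP_\Gamma$ acts.
\end{thm}

The graphs and operators are explicit (proposition \ref{prop:key}), and no genericity is required of the kinematics.

The next two theorems answer questions from \cite[\S1.2]{B2} in the case of \eqref{Idef}. The first is a formula in momentum space; its counterpart in position space is theorem \ref{thm:pos}. Number the edges $0,\ldots,N+1$, write $D_e=|k_e|^2+m_e^2$, and set
\[
\gamma_h=(2h+1)\Big(\frac{i}{2\pi}\Big)^h\quad\hbox{if }d=2\ ,\qquad
\gamma_h=\frac{(4h+1)(4h+2)}{(2\pi)^{2h}}\quad\hbox{if }d=4\ .
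\]

\begin{thm}\label{thm:mom}
If all masses are non-zero, then
\begin{equation}\label{mom}
I_G=\gamma_h\int_{\R^N}\log\frac{D_1}{D_0}\ \dd\log\frac{D_2}{D_1}\wedge\ldots\wedge\dd\log\frac{D_{N+1}}{D_1}\ ,
\end{equation}
and the integral converges absolutely.
\end{thm}

The second concerns graph homology. By \cite[Corollary 10.4]{B2}, the map $G\mapsto I_G$ is a cocycle for edge contraction on bridgeless graphs. For a graph $G$ with $N+1$ edges, let $G^+$ be obtained by attaching a pendant edge with mass $1$ and momentum $0$, placed first in the ordering of the edges. Put
\[
J_G=I_{G^+}\ .
\]

\begin{thm}\label{thm:exact}
Let $G$ be bridgeless with $N+2$ edges, arbitrary masses and generic momenta. Then
\[
I_G=\sum_e(-1)^eJ_{G/e}\ ,
\]
where the sum is over edges which are not tadpoles. In particular, the canonical cocycle vanishes on every cycle in the complex of bridgeless graphs with kinematics.
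\end{thm}

This differs from the vacuum case, in which canonical integrals detect non-zero homology classes \cite{B1}.

\subsection{The idea of the proof}
Formula \eqref{mom} shows where the difficulty in theorem \ref{thm:main} lies. Differentiating it produces integrands which carry a \emph{closed differential form} on almost every edge, whereas \eqref{Fdef} carries a \emph{function} on every edge. We can turn $g(k)$ into the closed form $g(k)\,\dd^dk$. But a product of such forms vanishes unless the edge momenta are independent.

We therefore make them independent, by joining each vertex of $G$ to two corners of an auxiliary triangle. The new edges are massless, and a power of the Laplacian turns $\log|k|^2$ into a delta function, which restores momentum conservation. An unwanted factor remains at each vertex. In position space it is the signed area of the triangle spanned by that vertex and its two corners. Summing over the three choices of corners replaces this by the area of the auxiliary triangle, which does not involve $G$.

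\subsection{Relation to earlier work}
For $d=2$, integrals of the shape \eqref{mom} were attached to points of $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$ by Goncharov \cite{Go}, who related them to the Borel class and to Grassmannian polylogarithms. The complex case of lemma \ref{lem:beta} below is essentially his. Portner \cite{Po} proved the analogue of \eqref{mom} for vacuum graphs and real matrices, and deduced that primitive canonical integrals of vacuum graphs are single-valued multiple zeta values. Theorem \ref{thm:mom} adds masses, momenta and the quaternionic case. At one loop, theorem \ref{thm:exact} is the decomposition of a hyperbolic simplex into cones over its faces; compare \cite{DD}.

Derivatives of $\dd\log$ loop integrals are studied in \cite{HP}. The use of the Laplacian to remove a massless edge is familiar from graphical functions \cite{S2}, and Schwinger parameters for angular forms are used in \cite{GKW}. Theorem \ref{thm:main} and the construction behind it appear to be new.

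\subsection{Discussion and further questions}
Theorem \ref{thm:main} has a converse: by \eqref{schwinger}, differentiating $J_G$ sufficiently often in every mass gives a sum of regularised Feynman integrals. Thus canonical integrals with masses are as complicated as Feynman integrals in general. For example, their derivatives account for the high mass derivatives of the banana integrals, which involve elliptic curves and Calabi--Yau varieties of every dimension \cite{BFKNS}. Nothing like Portner's theorem should therefore be expected for them.

The theorem has two limitations. First, the graphs $\Gamma$ have more loops than $G$. Second, it gives an unregularised integral only after a further limit or integration. For instance, for any $m_e\geq0$, Tonelli's theorem gives
\[
\int\frac{\dd\ell}{\prod_eD_e}=\int_{s_e>0}\Big(\int\frac{\dd\ell}{\prod_e(D_e+s_e)^{2d}}\Big)\prod_e(2d-1)\,s_e^{2d-2}\,\dd s_e\ ,
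\]
and \eqref{main} applies to the inner integral. We do not know if every convergent unregularised integral is a \emph{finite} combination of derivatives of canonical integrals with rational functions as coefficients.

\subsection{Contents}
In \S\ref{sect:not} we recall what is needed from \cite{B2}. Theorem \ref{thm:mom} is proved in \S\ref{sect:mom}. Theorem \ref{thm:exact} and the position space formula are proved in \S\ref{sect:pos}. The auxiliary graphs are constructed in \S\ref{sect:aux}, and theorem \ref{thm:main} is deduced in \S\ref{sect:proof}. Its proof uses only \S\ref{sect:not}, \S\ref{sect:beta} and \S\ref{sect:schw} from the earlier sections.

\section{Notations and conventions}\label{sect:not}

\subsection{Graphs and Laplacians}
Graphs are finite and connected, and their edges are directed. We allow an external leg at every vertex. Then any $\mu\in K^{E_G}$ is a routing, namely of the external momenta $q=\partial\mu$, where $\partial e=t(e)-s(e)$. Choose a basis $c_1,\ldots,c_h$ of $H_1(G;\Z)\subset\Z^{E_G}$ and set
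\[
k_e=\mu_e+\sum_jc_{j,e}\,\ell_j\ ,\qquad \ell\in K^h=\R^N .
\]
Let $v_e$ be the row vector $(c_{1,e},\ldots,c_{h,e},\mu_e)$, and let $\mathsf{E}=\mathrm{diag}(0,\ldots,0,1)$. The generalised Laplacian of \cite[\S5]{B2} is
\[
\widetilde\Lambda_G=\sum_e\alpha_eX_e\ ,\qquad X_e=v_e^*v_e+m_e^2\,\mathsf{E}\ .
\]
If $z$ is the column vector $(\ell_1,\ldots,\ell_h,1)^T$, then $z^*X_ez=D_e$. The matrix $\widetilde\Lambda_G$ is positive definite on $\sigma_G$ as soon as one mass is non-zero. We orient $\sigma_G$ by $\dd\alpha_1\wedge\ldots\wedge\dd\alpha_{N+1}$ on the chart $\alpha_0=1$, so that $I_G$ is alternating in the numbering of the edges.

\subsection{Reminders on invariant forms}
For a quaternionic matrix, $\tr$ denotes the trace of its complex adjoint, i.e., twice the real part of the sum of its diagonal entries. Let $\beta^r=\tr((X^{-1}\dd X)^r)$ on the cone of positive definite Hermitian $n\times n$ matrices over $K$. The following facts are classical; see \cite[\S10]{Bo} and \cite[\S8]{B2}.
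\begin{enumerate}
\item The forms which are invariant under $X\mapsto g^*Xg$, for $g\in\GL_n(K)$, make up the free exterior algebra on $\beta^{dj+1}$, $0\leq j<n$.
\item One has $\beta^{dj+1}=0$ for $j\geq n$.
\item For $j\geq1$, the contraction of $\beta^{dj+1}$ at the point $X$ with the tangent vector $X$ is zero.
\end{enumerate}

\subsection{Dependence on kinematics}

\begin{lem}\label{lem:an}
Suppose that the massive edges of $G$ contain a spanning tree. Then \eqref{Idef} converges for every $\mu$, and is real analytic in $\mu$ and in the non-zero $m_e^2$. It may be differentiated under the integral sign, and the resulting integrals converge absolutely and locally uniformly in these variables.
\end{lem}

\begin{proof}
Let $\Xi_G=\Phi_G+(\sum m_e^2\alpha_e)\Psi_G$ be the second Symanzik polynomial. For generic momenta at all vertices, \cite[Theorems 9.3 and 10.1]{B2} provide an iterated blow-up of projective space along coordinate subspaces with two properties. The pull-back of the integrand has poles only on the strict transform of $\Xi_G=0$, and this strict transform does not meet the compact closure $\widetilde\sigma$ of $\sigma_G$. The blow-up depends only on $G$ and its set of massive edges. In each standard chart the integrand is therefore $\eta/\widetilde\Xi^{\,r}$, where $\widetilde\Xi$ is the pull-back of $\Xi_G$ divided by a monomial, and $\eta$ is polynomial in the chart coordinates, $\mu$ and the $m_e^2$.

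The coefficients of $\Xi_G$ are non-negative, and the set of monomials which occur in it is independent of $\mu$. Indeed, a monomial of $\Phi_G$ comes from a spanning forest with two components. These are joined by some massive edge $e$, so the same monomial occurs in $m_e^2\alpha_e\Psi_G$. As the chart coordinates are non-negative on $\widetilde\sigma$, it follows that $\widetilde\Xi>0$ there for every $\mu$. The lemma follows by compactness.
\end{proof}

\section{Canonical integrals in momentum space}\label{sect:mom}

\subsection{An integral formula for the invariant form}\label{sect:beta}
For functions $a_1,\ldots,a_{N+1}$, write
\[
W(a)=\sum_{i=1}^{N+1}(-1)^{i-1}a_i\ \dd a_1\wedge\ldots\wedge\widehat{\dd a_i}\wedge\ldots\wedge\dd a_{N+1}\ .
\]
For any function $\lambda$ one has $W(\lambda a)=\lambda^{N+1}W(a)$.

\begin{lem}\label{lem:beta}
Let $h\geq1$, and let $X,A_1,\ldots,A_{N+1}$ be Hermitian of size $h+1$, with $X$ positive definite. Put $a_i=z^*A_iz$. Then
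\begin{equation}\label{beta}
\beta^{N+1}_X(A_1,\ldots,A_{N+1})=N!\,\gamma_h\int_{\R^N}\frac{W(a)}{(z^*Xz)^{N+1}}\ .
\end{equation}
\end{lem}

\begin{proof}
The functions $f_i=z^*A_iz/z^*Xz$ are smooth on the compact orientable manifold $\mathbb{P}^h(K)$, and the integral equals $\int W(f)$. It is alternating in the $A_i$. It is invariant under the connected group $\GL_{h+1}(K)$, by change of variables. Hence it defines an invariant form of degree $N+1$.

Suppose that $X$ and all $A_i$ are block diagonal, with blocks of sizes $h$ and $1$. Then the $f_i$ are invariant under the non-trivial circle action $z_{h+1}\mapsto e^{i\theta}z_{h+1}$, so the top degree form $W(f)$ vanishes. By facts (1) and (2), our invariant form is a multiple of $\beta^{N+1}$.

To find the multiple, take $X=1$ and $A_1=\mathsf{E}$, and let $a_2,\ldots,a_{N+1}$ be twice the real coordinates of $\ell$. The integral is
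\begin{equation}\label{c1}
2^N\int_{\R^N}\frac{\dd\ell}{(1+|\ell|^2)^{N+1}}=\frac{2^N\pi^{N/2}(N/2)!}{N!}\ .
\end{equation}
On the span of the $A_i$ we have $\dd X=\left(\begin{smallmatrix}0&u\\u^*&\theta\end{smallmatrix}\right)$, where $\theta$ is a real one-form and $u$ is a column of $K$-valued one-forms. By cyclicity of the trace,
\[
\beta^{N+1}=(N+1)\,\theta\wedge\tr\big((u^*u)^{N/2}\big)\ .
\]
Let $\mathrm{vol}$ be the product of the real components of $u$. For $K=\C$ we have $(u^*u)^h=(2i)^hh!\,\mathrm{vol}$. For $K=\HH$ we have $u^*u=2(\omega_1\mathsf{i}+\omega_2\mathsf{j}+\omega_3\mathsf{k})$, where $\omega_1=\sum_j(u_j^0u_j^1-u_j^2u_j^3)$, and $\omega_2,\omega_3$ are obtained by permuting $1,2,3$ cyclically. Every unit vector $n\in\R^3$ satisfies $(n\cdot\omega)^{2h}=(-1)^h(2h)!\,\mathrm{vol}$. Averaging over $n$ gives $(\sum\omega_a^2)^h=(-1)^h(2h+1)!\,\mathrm{vol}$, and so
\[
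(u^*u)^{2h}=\big(-4\textstyle\sum\omega_a^2\big)^h=4^h(2h+1)!\,\mathrm{vol}\ .
\]
The left-hand side of \eqref{beta} is thus $(2h+1)(2i)^hh!$ for $K=\C$, and $2(4h+1)4^h(2h+1)!$ for $K=\HH$. In both cases, dividing by \eqref{c1} gives $N!\,\gamma_h$.
\end{proof}

\begin{rem}
For $h=1$ these two numbers are $6i$ and $240$. On passing from real to complex coordinates, they give the factors $3$ and $60$ found for the box and the hexagon in \cite{B2}, up to sign.
\end{rem}

\subsection{Convergence}
We use Weinberg's theorem \cite{We} in the following form. A product of a polynomial and real powers of massive $D_e$ is integrable on $\R^N$ if, for every non-zero linear subspace $S$, its degree along a generic translate of $S$ is less than $-\dim S$.

\begin{lem}\label{lem:conv}
If all masses are non-zero, the integral \eqref{mom} converges absolutely.
\end{lem}

\begin{proof}
We have $|\log(D_1/D_0)|\leq C(D_0^{1/4}+D_1^{1/4})$, and $D_e^{1/4}$ has degree at most $\frac12$. It is therefore enough to show that the Jacobian of any $N$ of the functions $\log D_e$ has degree at most $-\dim S-1$ along $S$.

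Call an edge hard if its momentum is not constant along $S$. Let $S'\supset S$ be the largest subspace along which the momenta of all other edges are constant. It is stable under $\ell\mapsto e^{i\theta}\ell$. Expand the Jacobian in a basis adapted to $S'$. Each term is the product of a bounded minor and a minor of size $\dim S'$, whose entries are derivatives of $\log D_e$ along $S'$ for hard edges $e$. These entries have degree at most $-1$ along $S$, so we are done if $S'\neq S$.

If $S'=S$, the homogeneous part of degree $-\dim S$ of the second minor is a Jacobian on $S$ of functions $\log|k_e-\mu_e|^2$. They are invariant under $\ell\mapsto e^{i\theta}\ell$, so this part vanishes.
\end{proof}

\subsection{Proof of theorem \ref{thm:mom}}
Write $W=W(D_1,\ldots,D_{N+1})$ and $L=\sum_{i\geq1}\alpha_iD_i$. By lemma \ref{lem:beta}, the density of the canonical form on the chart $\alpha_0=1$ is
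\begin{equation}\label{density}
N!\,\gamma_h\int_{\R^N}\frac{W}{(D_0+L)^{N+1}}\ .
\end{equation}
If edge $0$ is a tadpole then $W=0$, and both sides of \eqref{mom} vanish. Otherwise $X_1+\sum_{i\geq1}\alpha_iX_i$ is positive definite. It lies in the span of $X_1,\ldots,X_{N+1}$, so fact (3) and lemma \ref{lem:beta} give $\int W/(D_1+L)^{N+1}=0$. We may therefore replace $(D_0+L)^{-N-1}$ in \eqref{density} by
\[
\frac{1}{(D_0+L)^{N+1}}-\frac{1}{(D_1+L)^{N+1}}=(N+1)\int_{D_0}^{D_1}\frac{\dd s}{(s+L)^{N+2}}\ .
\]
For fixed $\ell$ this has constant sign, and its integral over all $\alpha_i>0$ equals
\[
\frac{\log(D_1/D_0)}{N!\,D_1\cdots D_{N+1}}\ .
\]
Moreover $W/(D_1\cdots D_{N+1})=\bigwedge_{i\geq2}\dd\log(D_i/D_1)$. By lemma \ref{lem:conv} the double integral over $(\alpha,\ell)$ converges absolutely, and exchanging the integrations gives \eqref{mom}. \qed

\subsection{A formula for derivatives}\label{sect:schw}
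The next lemma allows massless edges.

\begin{lem}\label{lem:schw}
Let $G$ have edges $0,\ldots,N$, with $m_0\neq0$, and suppose that its massive edges contain a spanning tree. Let $\PP$ be a differential operator with constant coefficients in $\mu$ and the non-zero $m_e^2$, possibly followed by integration of some of the $\mu_e$ against smooth functions of compact support. Then
\begin{equation}\label{schwinger}
\PP\,\frac{\partial J_G}{\partial m_0^2}=\gamma_h\int_{\R_{>0}^{N+1}}\dd\alpha\int_{\R^N}\PP\Big(e^{-\alpha_0D_0}\bigwedge_{e=1}^Ne^{-\alpha_eD_e}\,\dd D_e\Big)\ ,
\end{equation}
provided that the right-hand side is absolutely integrable over $(\alpha,\ell)$.
\end{lem}

\begin{proof}
In $G^+$, exchange the pendant edge with edge $0$, which costs a sign. The pendant edge has $D=1$, so $W=\dd D_1\wedge\ldots\wedge\dd D_N$ in \eqref{density}. Let $Q$ denote $z^*\widetilde\Lambda_{G^+}z$ on the chart $\alpha_0=1$. The density of $\partial J_G/\partial m_0^2$ is then
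\[
(N+1)!\,\gamma_h\int_{\R^N}\frac{W}{Q^{N+2}}=\gamma_h\int_0^\infty t^{N+1}\dd t\int_{\R^N}e^{-tQ}\,W\ .
\]
At a fixed point of the chart, $Q\geq c(1+|\ell|^2)$ locally uniformly in the kinematics, and $W$ has degree at most $N+2$ in $\ell$. Hence the integral over $(t,\ell)$ converges absolutely and commutes with $\PP$. By lemma \ref{lem:an}, so does the integral over the chart.

Now $t$ and the chart are polar coordinates on the space of all Schwinger parameters of $G^+$. Our hypothesis allows us to rearrange the integrations, and the parameter of the pendant edge contributes $\int_0^\infty e^{-\alpha}\dd\alpha=1$.
\end{proof}

\section{Graph homology and position space}\label{sect:pos}

\subsection{Proof of theorem \ref{thm:exact}}
Apply the Stokes formula \cite[Theorem 10.2]{B2} to $G^+$. It states that the alternating sum of the canonical integrals of all contractions $G^+/e$ is a sum of product terms. These are indexed by strict subgraphs $\gamma$ which are either core or mass-momentum spanning. In each of them $\beta^{N+1}$ is evaluated on one of two matrices.

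If $\gamma$ is core and not mass-momentum spanning, the matrices are $\Lambda_\gamma$ and $\widetilde\Lambda_{G^+/\gamma}$, and $h_\gamma\geq1$. If $\gamma$ is mass-momentum spanning, they are $\widetilde\Lambda_\gamma$ and $\Lambda_{G^+/\gamma}$. In this case $\gamma$ contains the pendant edge, so it omits an edge of $G$, and $h_\gamma<h$ because $G$ is bridgeless. All four matrices have size at most $h$, so the product terms vanish by fact (2). The same is true of the contraction of a tadpole.

What remains is $I_G-\sum_e(-1)^eJ_{G/e}=0$. The pendant edge contributes the matrix $\mathsf{E}$ wherever it is attached, so $J$ is a well-defined cochain. \qed

\subsection{A formula in position space}
Assign a point $x_v\in\R^d$ to each vertex, with one vertex fixed at the origin, and write $\xi_e=x_{t(e)}-x_{s(e)}$. Let $\omega$ be the pull-back to $\R^d\setminus0$ of the rotation-invariant form of total volume $1$ on $S^{d-1}$. Define
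\[
p_\alpha(x)=\frac{e^{-|x|^2/4\alpha}}{(4\pi\alpha)^{d/2}}\ ,\quad
\Delta_m(x)=\int_0^\infty p_\alpha(x)e^{-\alpha m^2}\dd\alpha\ ,\quad
\chi(t)=2\Big(\frac t2\Big)^{d/2}K_{d/2}(t)\ ,
\]
where $K_{d/2}$ is a modified Bessel function. Thus $\Delta_m$ is the scalar propagator, and $\chi$ is a cutoff with $\chi(0)=1$. The products $\bigwedge\omega(\xi_e)$ below are Kontsevich's graph forms \cite{Ko}.

\begin{thm}\label{thm:pos}
Let $G$ have edges $0,\ldots,N$, all massive, and no tadpoles. Then
\[
\frac{\partial J_G}{\partial m_0^2}=\pm(4\pi)^N\gamma_h\int e^{i\sum q_v\cdot x_v}\,\Delta_{m_0}(\xi_0)\,\dd^d\xi_0\wedge\bigwedge_{e=1}^N\chi(|m_e\xi_e|)\,\omega(\xi_e)\ ,
\]
where the sign depends only on the choice of orientations.
\end{thm}

\begin{proof}
In \eqref{schwinger}, with $\PP=1$ and $\alpha$ fixed, substitute
\[
e^{-\alpha|k|^2}=\int p_\alpha(\xi)e^{ik\cdot\xi}\dd\xi\ ,\qquad e^{-\alpha D}\dd D=-\alpha^{-1}\dd\big(e^{-\alpha D}\big)\ .
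\]
Integration over $\ell$ gives a factor $(2\pi)^N$ and restricts $(\xi_e)$ to the subspace $\xi_e=x_{t(e)}-x_{s(e)}$, on which $\sum\mu_e\cdot\xi_e=\sum q_v\cdot x_v$. The lattices of cycles and of coboundaries in $\Z^{E_G}$ are orthogonal complements of each other, so their Pl\"ucker vectors are Hodge dual. Hence the coefficient of $\dd\ell$ in $\bigwedge_{e\geq1}\xi_e\cdot\dd k_e$ equals, up to a fixed sign, the coefficient of $\dd x$ in $\dd^d\xi_0\wedge\bigwedge_{e\geq1}\iota_{\xi_e}\dd^d\xi_e$. The formula now follows from
\[
\Big(\int_0^\infty p_\alpha(\xi)e^{-\alpha m^2}\frac{\dd\alpha}{\alpha}\Big)\,\iota_\xi\dd^d\xi=2\,\chi(|m\xi|)\,\omega(\xi)\ .
\]
The rearrangement at the end of the proof of lemma \ref{lem:schw} is to be made in the variables $(\alpha,x)$. There the dependence on $\alpha$ is through positive factors, so it suffices that the final integral converge absolutely. This holds because $\omega(\xi_e)$ and $|\xi_0|$ extend smoothly to $\R_{\geq0}\times\overline C$, where $\overline C$ is the compactified configuration space modulo translations and dilations \cite{Ko}. The remaining factors $|\xi_0|^{d-1}\Delta_{m_0}$ and $\chi$ are bounded, and their product decays exponentially in the overall scale since $G$ is connected.
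\end{proof}

\section{The auxiliary graphs}\label{sect:aux}

\subsection{Jacobians as propagators}
Consider one edge, with $D=|k|^2+m^2$ and $m\neq0$. Define
\[
\partial_0=\frac{\partial}{\partial m^2}\ ,\qquad\partial_i=\frac12\frac{\partial}{\partial\mu^i}\quad(1\leq i\leq d)\ ,\qquad y_i=\partial_i\log D\ .
\]
Thus $y_0=1/D$ and $y_i=k^i/D$. A direct calculation gives $\bigwedge_{i\neq j}\dd y_i=\pm\phi_j\,\dd^dk$ for $0\leq j\leq d$, where
\begin{equation}\label{phi}
\phi_0(k;m)=\frac{m^2-|k|^2}{D^{d+1}}\ ,\qquad\phi_j(k;m)=\frac{2k^j}{D^{d+1}}\quad(1\leq j\leq d)\ .
\end{equation}

Throughout this section $G$ is a connected graph with $n$ vertices and $e_G$ edges, all massive. Fix an index $j(e)\in\{0,\ldots,d\}$ for each edge, and let
\begin{equation}\label{Fphi}
F=\int\prod_e\phi_{j(e)}(k_e;m_e)\,\dd\ell\ .
\end{equation}
Choose a vertex $o_0$ of $G$. Then $F$ is a smooth function of the momenta $q_v$, $v\neq o_0$.

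\subsection{Definition of the graphs and operators}
Let $s:V_G\setminus\{o_0\}\to\Z/3\Z$ be any map. Adjoin to $G$ two vertices $o_1,o_2$, and the lines $a,b,w,p_v,r_v$ of the following table, where $v$ ranges over $V_G\setminus\{o_0\}$. Then replace every line, including each edge of $G$, by a chain of edges as indicated. Call the result $\Gamma_s$. All edges in a chain are given the direction and the routing of their line.
\[
\begin{array}{c|c|c|c|c}
\hbox{line}&\hbox{direction}&\hbox{routing}&\hbox{masses along the chain}&\hbox{operators}\\ \hline
e\in E_G&\hbox{as in }G&\mu_e&m_e,\ldots,m_e\ \ (d\hbox{ edges})&\partial_i\ \ (i\neq j(e))\\
a&o_1\to o_0&a&1&\partial_0\\
b&o_2\to o_0&b&1&\partial_0\\
w&o_1\to o_2&0&0,\ [1,1]&\Box^{d/2},\ [\partial_3,\partial_4]\\
p_v&v\to o_{s(v)}&0&0&\Box^{d/2}\\
r_v&v\to o_{s(v)+1}&0&0,\ [1,1]&\Box^{d/2},\ [\partial_3,\partial_4]
\end{array}
\]
Entries in square brackets are present only when $d=4$. The routings $a,b\in\R^d$ are variables. Each edge of $\Gamma_s$ receives one operator, which acts on the routing or the mass of that edge alone; $\Box$ is the Laplacian in the routing. Let $\PP$ be the product of these operators, followed by evaluation at the kinematics in the table.

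There are $e_G+2n+1$ lines on $n+2$ vertices, so $\Gamma_s$ has $h'=e_G+n$ loops. Its number of edges is
\[
de_G+2+(n-1)+(d-1)n=dh'+1\ ,
\]
so $J_{\Gamma_s}$ is defined. Its massive edges contain a spanning tree, because $G\cup\{a,b\}$ is connected and every other chain has exactly one massless edge. By lemma \ref{lem:an}, $\PP J_{\Gamma_s}$ is a Taylor coefficient of a real analytic function.

\subsection{Removing the massless edges}
Put $\kappa=-(-4\pi)^{d/2}$. The following is a form of the identity $\Box^{d/2}\log|k|^2=\kappa\,\delta(k)$.

\begin{lem}\label{lem:delta}
Let $\psi$ be smooth with compact support on $\R^d$, and let $u_\alpha=\Box^{d/2}(\psi*e^{-\alpha|k|^2})$. Then
\[
\int_0^\infty\|\nabla u_\alpha\|_{L^1}\frac{\dd\alpha}{\alpha}<\infty\qquad\hbox{and}\qquad-\int_0^\infty\nabla u_\alpha\frac{\dd\alpha}{\alpha}=\kappa\,\nabla\psi\ .
\]
\end{lem}

\begin{proof}
Putting all $d+1$ derivatives on the Gaussian gives $\|\nabla u_\alpha\|_{L^1}\leq C\alpha^{1/2}$. Putting them on $\psi$ gives the bound $C\alpha^{-d/2}$. This proves convergence. The Fourier transform of $u_\alpha$ is that of $\psi$ multiplied by $(-\pi|x|^2/\alpha)^{d/2}e^{-|x|^2/4\alpha}$. For $x\neq0$, the integral of this factor against $\dd\alpha/\alpha$ is $(-4\pi)^{d/2}\Gamma(d/2)=-\kappa$.
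\end{proof}

Let $f(k)=(1+|k|^2)^{-1}$. The external momenta at the new vertices are $q_{o_1}=-a$ and $q_{o_2}=-b$. Consider the function
\[
H=F\cdot f(q_{o_1})\,f(q_{o_2})
\]
of the variables $q_v$, where $v$ now ranges over $o_1$, $o_2$ and the vertices of $G$ other than $o_0$. Write $x_v$ for the gradient in $q_v$, and set $x_{o_0}=0$. For vectors $x,x'$ with commuting entries, put $x\times x'=x^1x'^2-x^2x'^1$. Finally, let
\[
\Ar=x_{o_1}\times x_{o_2}=\nabla_a\times\nabla_b\ .
\]

\begin{prop}\label{prop:one}
For a suitable numbering of the edges of $\Gamma_s$,
\begin{equation}\label{one}
\PP J_{\Gamma_s}=\gamma_{h'}\,\kappa^{2n-1}\ \Ar\prod_{v\in V_G\setminus\{o_0\}}\big((x_v-x_{o_{s(v)}})\times(x_v-x_{o_{s(v)+1}})\big)\ H\ .
\end{equation}
\end{prop}

\begin{proof}
We work up to a sign which does not depend on the kinematics, since it can be corrected by renumbering the edges.

\emph{Step 1.} There are $2n-1$ massless edges. Instead of setting their routings $\mu$ to zero, integrate each against $\psi(-\mu)$, where $\psi$ is smooth with compact support and integral $1$. Denote the result by $J^\psi$. By lemma \ref{lem:an}, $J^\psi$ tends to $\PP J_{\Gamma_s}$ as $\psi$ runs through an approximate identity.

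Apply lemma \ref{lem:schw} with $a$ as the edge $0$. The integrand is a product of one factor for each edge. If $k$ is the momentum of the line which contains the edge, the factors and their integrals over $\alpha$ are as follows.
\begin{itemize}
\item The edge $a$ gives $e^{-\alpha D}$, whose integral is $f(k)$.
\item Any other massive edge gives $\partial_i(e^{-\alpha D}\dd D)$. Its integral is $\dd y_i$, and the integral of its norm is at most $C/D$.
\item A massless edge gives $-\alpha^{-1}\dd u_\alpha$. By lemma \ref{lem:delta} its integral is $\kappa\,\dd\psi$, and the integral of its norm is an integrable function of $k$.
\end{itemize}
The lines $a,b$ and a spanning tree of $G$ form a spanning tree of the graph of lines. Use the momenta of the remaining lines as coordinates. Each of these carries an integrable function of its own momentum, which is $CD^{-d}$ for an edge of $G$. All other factors are bounded. Hence the hypothesis of lemma \ref{lem:schw} holds.

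Denote the momenta of the lines $p_v,r_v,w$ by the same letters. Let $\tau=1$ if $d=2$, and $\tau=\dd y_3\wedge\dd y_4$, with mass $1$, if $d=4$. We have shown that $J^\psi$ is $\pm\gamma_{h'}\kappa^{2n-1}$ times the integral of
\begin{multline*}
f(k_a)\bigwedge_{e\in E_G}\phi_{j(e)}(k_e)\,\dd^dk_e\ \wedge\ \bigwedge_v\Big(\dd\psi(p_v)\wedge\dd\psi(r_v)\wedge\tau(r_v)\Big)\\
\wedge\ \dd f(k_b)\wedge\dd\psi(w)\wedge\tau(w)\ .
\end{multline*}

\emph{Step 2.} Both $(k_e,r_v,w)$ and $(\ell,p_v,r_v,w)$ are unimodular systems of coordinates, where $e\in E_G$ and $\ell$ denotes the loop momenta of $G$. By momentum conservation, $\dd p_v\equiv-\dd r_v$ modulo the $\dd k_e$, and $\dd k_b\equiv\dd w$ modulo the $\dd k_e$ and $\dd r_v$. The density of the above form is therefore
\[
\pm f(k_a)\prod_e\phi_{j(e)}(k_e)\ \prod_v\big[\nabla\psi(p_v),\nabla\psi(r_v)\big]_{r_v}\ \big[\nabla f(k_b),\nabla\psi(w)\big]_w\ .
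\]
Here $[x,x']_k$ means $\det(x,x')$ if $d=2$, and $\det(x,x',\nabla y_3(k),\nabla y_4(k))$ if $d=4$. Since $y_i=k^i+O(|k|^3)$, in both cases
\begin{equation}\label{flat}
[x,x']_k=x\times x'+O(|k|^2)\ .
\end{equation}

\emph{Step 3.} Integrate over $\ell$. As seen from the subgraph $G\cup\{a,b\}$, a further line from $v$ to $v'$ with momentum $p$ replaces $q_v$ by $q_v+p$, and $q_{v'}$ by $q_{v'}-p$. Thus the integral of $f(k_a)\nabla f(k_b)\prod_e\phi_{j(e)}$ is $-x_{o_2}H$, evaluated at the shifted momenta. On this function the gradient in $p$ acts as $x_v-x_{v'}$.

Now integrate by parts once in each of $p_v$, $r_v$ and $w$ to remove the gradients from $\psi$, and let $\psi$ tend to the delta function. The error term in \eqref{flat} is differentiated at most once, so it does not contribute. The vertex $v$ yields the operator $(x_v-x_{o_{s(v)}})\times(x_v-x_{o_{s(v)+1}})$. The last bracket yields $\pm x_{o_2}\times(x_{o_1}-x_{o_2})=\mp\Ar$. This proves \eqref{one}.
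\end{proof}

\subsection{Summing over the graphs}
Let $\nu=\lceil n/2\rceil$.

\begin{prop}\label{prop:key}
The integral \eqref{Fphi} is given, for all $\mu$, by
\begin{equation}\label{key}
F=\frac{1}{4^\nu(2\nu)!\,(\nu!)^2\,\gamma_{h'}\,\kappa^{2n-1}}\ \sum_s\ \Ar^{2\nu-n}\,\PP J_{\Gamma_s}\Big|_{a=b=0}\ ,
\end{equation}
where the sum is over the $3^{n-1}$ maps $s:V_G\setminus\{o_0\}\to\Z/3\Z$.
\end{prop}

\begin{proof}
The signed areas of the three triangles with apex $x_v$ add up to
\[
\sum_{j\in\Z/3\Z}(x_v-x_{o_j})\times(x_v-x_{o_{j+1}})=\sum_{j\in\Z/3\Z}x_{o_j}\times x_{o_{j+1}}=\Ar\ .
\]
The operator $\Ar$ does not act on $F$. Summing \eqref{one} over $s$ therefore gives
\[
\sum_s\PP J_{\Gamma_s}=\gamma_{h'}\,\kappa^{2n-1}\,F\cdot\Ar^n\big(f(a)f(b)\big)\ .
\]
It remains to evaluate $\Ar^{2\nu}(f(a)f(b))$ at the origin. Only the term $|a|^{2\nu}|b|^{2\nu}$ of the Taylor series contributes, and only the first two coordinates of $a$ and $b$ matter. Regarding these as complex variables, we have $\Ar=2i(\overline\partial_a\partial_b-\partial_a\overline\partial_b)$. The value is
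\[
(2i)^{2\nu}(-1)^\nu\binom{2\nu}{\nu}(\nu!)^4=4^\nu(2\nu)!\,(\nu!)^2\ .\qedhere
\]
\end{proof}

\section{Proof of the main theorem, and examples}\label{sect:proof}

\subsection{Generating all propagators}
Fix non-zero masses $m_1,\ldots,m_r$ with distinct squares, and write $D_i=|k|^2+m_i^2$. Let $\mathcal S$ be the space of functions of $k$ spanned by non-empty products of the $\phi_j(k;m_i)$ and their derivatives with respect to $k$ and $m_i^2$. It is closed under products and under differentiation in $k$.

\begin{lem}\label{lem:gen}
Every function \eqref{reg} whose poles lie among the $-m_i^2$ belongs to $\mathcal S$.
\end{lem}

\begin{proof}
Since $(m^2-|k|^2)^2+4m^2|k|^2=D^2$, equation \eqref{phi} gives
\begin{equation}\label{squares}
D^{-2d}=\phi_0^2+m^2\big(\phi_1^2+\ldots+\phi_d^2\big)\ .
\end{equation}
Differentiating in $m^2$ shows that $D_i^{-a}\in\mathcal S$ for all $a\geq2d$. By the identity
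\[
\frac{k^jR}{D^a}=\frac{1}{2(a-1)}\Big(\frac{1}{D^{a-1}}\frac{\partial R}{\partial k^j}-\frac{\partial}{\partial k^j}\frac{R}{D^{a-1}}\Big)
\]
and induction on the degree, $R\,D_i^{-a}\in\mathcal S$ for every polynomial $R$ and all $a\geq c$, where $c=2d+\deg R$.

It is now enough to write $\rho$ as a linear combination of functions $D_1^{-a}$ and $D_1^{-a}D_i^{-b}$ with $a,b\geq c$, regarded as functions of $u=|k|^2$. Let $i\neq1$, and choose $b\geq c$ no smaller than the order of the pole of $\rho$ at $u=-m_i^2$. Near this point $1/D_1$ is a non-vanishing local coordinate. Hence the functions $D_1^{-a}$, for $c\leq a<c+b$, span all jets of order $b-1$ there. Subtracting a combination of the $D_1^{-a}D_i^{-b}$ therefore removes the pole.

After doing this for every $i\neq1$, we are left with a rational function which is $O(u^{-c})$ and whose only pole is $-m_1^2$. It is a linear combination of the $D_1^{-a}$ with $a\geq c$.
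\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
By lemma \ref{lem:gen} and linearity, we may assume that each $g_e$ is a product of derivatives of functions $\phi_j(k;m_i)$. Subdivide $e$ into one edge for each factor, and call the resulting graph $G'$. It has the same loop momenta as $G$. Give its edges independent routings and masses, and form the integral \eqref{Fphi} for $G'$.

A derivative in $k_e$ is the same as a derivative in $\mu_e$. Hence $F_G$ is obtained from this integral by applying a differential operator with constant coefficients, and then setting each routing equal to the appropriate $\mu_e$ and each mass equal to the appropriate $m_i$. Perform the same operations on the right-hand side of \eqref{key} for $G'$. By the chain rule, the result has the form \eqref{main}, with the graphs $\Gamma=\Gamma_s^+$. The analyticity statement is lemma \ref{lem:an}. \qed

\subsection{Examples}

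\begin{example}
Let $d=2$ and let $G$ be a single vertex, so that $F=1$. There is one graph $\Gamma_s$, the triangle with edges $a,b,w$. Its integral $J$ is $12i$ times the signed volume of a hyperbolic tetrahedron with two ideal vertices, which correspond to $w$ and to the pendant edge. Proposition \ref{prop:one} reads
\[
\frac{\partial^2}{\partial m_a^2\,\partial m_b^2}\,\Box_w\,\mathrm{Vol}\ \Big|_{m_a=m_b=1,\ \mu_w=0}=\pm\frac{2\,a\times b}{(1+|a|^2)^2(1+|b|^2)^2}\ .
\]
This is a massive version of the equation $\Box\mathcal{D}(z)=-2\,\mathrm{Im}(z)/|z(1-z)|^2$ for the Bloch--Wigner dilogarithm $\mathcal D$.
\end{example}

\begin{example}
By \eqref{squares}, the scalar integral $\int\prod_eD_e^{-2d}\,\dd\ell$ of a graph with $n$ vertices needs only one subdivision of each edge. It is therefore obtained from $3^{n+e_G-1}$ graphs with $3e_G+n$ loops. For the sunrise in two dimensions with three arbitrary non-zero masses, these are $81$ graphs with $11$ loops and $24$ edges.
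\end{example}

\end{document}
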